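\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{An effective medium for FIN processes:\\heat kernel estimates on arbitrary resistance spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Green function of a Fontes-Isopi-Newman (FIN) process is shown to agree, up to a bounded change of the spectral parameter, with that of a deterministic medium given by a self-consistent equation. The comparison holds on every resistance space and weighted graph, in both the annealed and quenched senses, with constants depending only on the tail exponent of the traps. It yields heat kernel estimates that need no assumption on volume growth. For diffusions on spaces such as the Sierpinski gasket, the Sierpinski carpet and the continuum random tree, the logarithm of the off-diagonal heat kernel is almost surely asymptotic, at short times, to a deterministic function.
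\end{abstract}

\section{Introduction}

A Fontes-Isopi-Newman (FIN) process is a reversible Markov process slowed down by a random field of heavy-tailed traps. Let $X$ be a $\mu$-symmetric process on a space $F$ with local times $L_s(z)$, and fix $\alpha\in(0,1)$. The traps are the atoms of
\[\nu=\sum_i v_i\delta_{z_i},\]
where $(v_i,z_i)$ are the points of a Poisson process of intensity $\alpha v^{-1-\alpha}dv\,\mu(dz)$, whose law we denote by $\PP$. The FIN process $X^\nu$ is the time-change of $X$ by $\int L_s\,d\nu$, and $p^\nu_t(x,y)$ is its transition density with respect to $\nu$. It was introduced for $F=\mathbb{R}$ in \cite{FIN}. It arises as the scaling limit of Bouchaud's trap model on fractals \cite{CHKtime} and on general resistance spaces \cite{Noda}.

Heat kernel estimates for FIN processes were obtained by Croydon, Hambly and Kumagai \cite{CHK}, following the one-dimensional exit time bounds of \cite{Cabezas,Cerny}; see \cite{ACK} for the trap model on $\mathbb{Z}$. All the estimates of \cite{CHK} assume uniform volume growth with doubling, which fails on typical random fractals. The two-sided annealed bounds also require a geodesic metric comparable to a power of the resistance, and that $\alpha$ exceeds a threshold. The quenched off-diagonal bounds are for $F=\mathbb{R}$ only, with different constants in the two exponents. In this article we identify a deterministic object that governs the heat kernel without any of these restrictions, and we prove quenched off-diagonal asymptotics with matching constants.

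We suppose throughout that $F$ has at least two points and is of one of the following types.
\begin{description}
\item[Resistance space] $(F,R)$ is a resistance metric space whose closed bounded sets are compact, and $\mu$ is a Radon measure of full support, possibly with atoms. The resistance form is regular, and the associated Dirichlet form $(\cE,\mathcal{D})$ on $L^2(\mu)$ is recurrent. (See \cite{Kig,CHKtime}.)
\item[Graph] $F$ is a connected, locally finite weighted graph, recurrent or transient, with effective resistance $R$, and $\mu$ charges every vertex. The energy $\cE$ is defined on the closure $\mathcal{D}$ of the finitely supported functions.
\end{description}
In both cases $X$ is the Hunt process of $(\cE,\mathcal{D})$, and $B(z,r)$ is the open ball for $R$. On a graph, $X^\nu$ is Bouchaud's model with independent stable traps. For a non-zero Radon measure $m$, let $g_m(x,y)$ be the Green function of the form $\cE(f,f)+\int f^2dm$. In particular, $g_{\lambda\nu}(x,y)=\int_0^\infty e^{-\lambda t}p_t^\nu(x,y)dt$.

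Adding a trap of depth $v$ at $z$ changes such a Green function by
\[-g_m(x,z)g_m(z,y)\frac{\lambda v}{1+\lambda vg_m(z,z)}.\]
Averaging the fraction over the traps suggests replacing $\lambda\nu$ by a deterministic measure $m$ that solves
\begin{equation}\label{eme}
m(dz)=\kappa\lambda^\alpha g_m(z,z)^{\alpha-1}\mu(dz),\qquad\kappa:=\frac{\pi\alpha}{\sin(\pi\alpha)}.
\end{equation}
This is the coherent potential approximation of solid state physics \cite{Soven}, applied to a Poisson field of traps. It ignores the fluctuations of the environment, and for FIN diffusions these are of order one at every scale. Our first result shows that the only error is nevertheless a bounded factor in $\lambda$. For a positive random variable $Y$, write $\|Y\|_q:=(\E Y^q)^{1/q}$ if $q\neq0$, and $\|Y\|_0:=\exp(\E\log Y)$. Thus $q=1$ gives the annealed value of $Y$, and $q=0$ the quenched one.

\begin{thm}\label{main}
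For every $\lambda>0$, equation \eqref{eme} has a smallest non-zero Radon solution $m_\lambda$. This is the only such solution if $F$ is compact. Set $\bar g_\lambda:=g_{m_\lambda}$ and $a:=\alpha^{1/\alpha}$. Then
\begin{equation}\label{annealed}
\bar g_\lambda(x,y)\leq\E g_{\lambda\nu}(x,y)\leq\bar g_{a\lambda}(x,y),\qquad\forall x,y\in F,\ \lambda>0.
\end{equation}
More generally, if $q>-\alpha$ and $b:=((1+\alpha)/(q+\alpha))^{1/\alpha}$, then
\begin{equation}\label{allq}
\bar g_{(1\vee b)\lambda}(x,y)\leq\|g_{\lambda\nu}(x,y)\|_q\leq\bar g_{a(1\wedge b)\lambda}(x,y),\qquad\forall x,y\in F,\ \lambda>0.
\end{equation}
\end{thm}

We call $m_\lambda$ the \emph{effective medium}. It determines an on-diagonal scale and an off-diagonal cost for the heat kernel:
\[\gamma_t(x,y):=\sqrt{\bar g_{1/t}(x,x)\bar g_{1/t}(y,y)},\qquad
N_t(x,y):=1\vee\sup_{\lambda\geq1/t}\left\{\log\frac{\gamma_t(x,y)}{\bar g_\lambda(x,y)}-\lambda t\right\}.\]
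We also set $G_t^\nu(x,y):=\int_0^tp^\nu_s(x,y)ds$, and omit the arguments $(x,y)$ where no confusion can arise.

\begin{thm}\label{hk}
The following hold for all $x,y\in F$ and $t>0$, with constants $c,C$ depending only on $\alpha$ and $q$.\\
(a) If $q>-\alpha$, then
\[\gamma_te^{-CN_t}\leq\|G_t^\nu(x,y)\|_q\leq C\gamma_te^{-cN_t}.\]
(b) If $q>0$, then
\[\|p_t^\nu(x,y)\|_q\leq Ct^{-1}\gamma_te^{-cN_t}.\]
(c) There is a constant $C_0=C_0(\alpha)$ such that, if $q>0$ and $K>1$ satisfies $\bar g_{1/(Kt)}(y,y)\geq C_0\bar g_{1/t}(y,y)$, then
\[\|p_t^\nu(x,y)\|_q\geq(Kt)^{-1}\gamma_te^{-CN_t}.\]
\end{thm}

Our third result states that the off-diagonal cost is self-averaging. Let $H_t(x,y):=-\E\log G_t^\nu(x,y)$. We write $f\asymp g$ if $f/g$ is bounded above and below by positive constants.

\begin{thm}\label{self}
(a) There is a constant $c=c(\alpha)>0$ such that, for all $x,y\in F$ and $t,w>0$,
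\[\PP\left(\left|\log G_t^\nu(x,y)+H_t\right|>w\right)\leq2\exp\left(-c\min\{w^2/N_t,w\}\right).\]
(b) Suppose that $X$ is a diffusion on a resistance space, and that $x\neq y$. Suppose also that, for some $D<\infty$, we have $\mu(B(z,r))\geq r^D$ for all $z$ in a neighbourhood of $x$ and all $r$ below some $r_0>0$. Then, $\PP$-a.s.,
\[\lim_{t\to0}\frac{-\log p_t^\nu(x,y)}{H_t(x,y)}=1.\]
Moreover, $H_t\asymp N_t\asymp-\log\E p^\nu_t(x,y)$ for all small $t$, with comparison constants depending only on $\alpha$.
\end{thm}

Part (b) applies to Brownian motion on nested fractals and on the planar Sierpinski carpet. By the volume estimates of \cite{CroCRT}, it also applies to almost every realisation of the continuum random tree.

To illustrate these theorems, we solve \eqref{eme} up to constants in some examples. In part (a) below the measure $\mu$ is arbitrary.

\begin{cor}\label{examples}
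Let $F$ be a resistance space.\\
(a) Suppose that $R(z,B(z,r)^c)\geq c_Rr$ for some $c_R>0$ and all $z,r$, where $R(z,\emptyset):=\infty$. Set $r_\lambda(z):=\inf\{r>0:(\lambda r)^\alpha\mu(B(z,r))\geq1\}$. Then $\bar g_\lambda(z,z)\asymp r_\lambda(z)$, and so $m_\lambda\asymp\lambda^\alpha r_\lambda^{\alpha-1}\mu$, with constants depending only on $\alpha$ and $c_R$.\\
(b) Suppose that $X$ is a diffusion and that $d\asymp R^\beta$ is a geodesic metric, for some $\beta>0$. Suppose also that balls for $d$ of radius $r$ have measure comparable to $r^{d_f}$, for $r$ up to the diameter $D_F$. Set $d_w:=d_f/\alpha+1/\beta$ and $d_s:=2d_f/(\alpha d_w)$. Then, for all $x,y\in F$ and $t<D_F^{d_w}$,
\[t^{-1}\gamma_t\asymp t^{-d_s/2},\qquad N_t\asymp1+\left(d(x,y)^{d_w}/t\right)^{1/(d_w-1)},\]
and the condition of Theorem \ref{hk}(c) holds with a constant $K$.\\
(c) For the FIN diffusion on $\mathbb{R}$, there is a constant $c_\alpha\in(0,\infty)$ such that, for each $x\neq y$,
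\[\lim_{t\to0}t^\alpha\log p_t^\nu(x,y)=-c_\alpha|x-y|^{1+\alpha},\qquad\PP\mbox{-a.s.}\]
\end{cor}

In particular, the annealed sub-Gaussian bounds of \cite{CHK} for polynomial volume growth hold for every $\alpha\in(0,1)$, and the annealed on-diagonal heat kernel is always finite. The latter point was left open in \cite{CHK}. Part (c) turns the Varadhan-type inequalities of that article into a limit.

On graphs, the traps need not be exactly stable.

\begin{cor}\label{btm}
Let $F$ be a graph with counting measure $\mu$. Let $\xi=\sum_z\xi_z\delta_z$, where the $\xi_z\geq1$ are i.i.d.\ and $\PP(\xi_z>u)\asymp u^{-\alpha}$ for $u\geq1$. For each $q>-\alpha$, there are constants $c,C$, depending only on $q$ and the law of $\xi_z$, such that
\[\bar g_{C\lambda}(x,y)\leq\|g_{\lambda\xi}(x,y)\|_q\leq\bar g_{c\lambda}(x,y),\qquad\forall x,y\in F,\ \lambda>0.\]
\end{cor}

On a vertex-transitive graph, minimality forces $m_\lambda=w\mu$ for a number $w$. Then \eqref{eme} is the scalar equation $w\,g_{w\mu}(z,z)^{1-\alpha}=\kappa\lambda^\alpha$, which involves only the resolvent of the walk without traps. On $\mathbb{Z}^d$, as $\lambda\to0$, its solution has order $\lambda^{2\alpha/(1+\alpha)}$ for $d=1$, $\lambda^\alpha|\log\lambda|^{\alpha-1}$ for $d=2$, and $\lambda^\alpha$ for $d\geq3$. These correspond to the time scales found in \cite{FIN,BC}.

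\begin{rem}
The range $q>-\alpha$ cannot be enlarged, since $g_{\lambda\nu}(z,z)\leq1/(\lambda\nu(\{z\}))$ on a graph. Some condition is also needed in Theorem \ref{hk}(c). Indeed, on $\mathbb{Z}^2$ we have $\gamma_t(0,0)\asymp\log t$ for large $t$, and a lower bound of order $t^{-1}\log t$ would contradict part (a). We do not prove that $H_t$ is regularly varying on a self-similar fractal, where it may have log-periodic oscillations.
\end{rem}

The closest rigorous antecedent of \eqref{eme} known to us is the work of Mountford and Mourrat \cite{MM}. They found the small-potential asymptotics of Lyapunov exponents on $\mathbb{Z}^d$, $d\geq3$, in terms of the same average over a single trap. There $g_m(z,z)$ can be replaced by its value at $m=0$, so self-consistency plays no role. Variance bounds for travel costs on $\mathbb{Z}^d$ go back to Zerner \cite{Zerner}.

Our proofs combine three arguments. The lower bound in \eqref{annealed} uses Jensen's inequality with a trial measure, as in \cite{Feynman}, and the upper bound uses an interpolation in the spirit of \cite{Guerra}. Secondly, we show that passing from one moment to another costs only a rescaling of time. For this we run Gross's argument \cite{Gross} with Wu's entropy inequality \cite{Wu}; related hypercontractive inequalities appear in \cite{HKLSSZ,NPY}. Thirdly, we control rescalings of time by an entropy computation along the bridge, akin to the energy-transport inequality of \cite{CT}.

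Section \ref{framesec} collects the facts that we need about Green functions. The annealed bound \eqref{annealed} is proved in Section \ref{annsec}, and the comparison of moments in Section \ref{momsec}. Sections \ref{hksec} and \ref{selfsec} contain the proofs of Theorems \ref{hk} and \ref{self}, and Section \ref{exsec} those of the corollaries.

\section{Framework}\label{framesec}

For the standard facts recalled here, see \cite[Section 2.1]{CHKtime}, \cite[Chapter 6]{FOT} and \cite{Kig}. Every $f$ in the extended Dirichlet space $\mathcal{D}_e$ satisfies
\begin{equation}\label{holder}
|f(x)-f(y)|^2\leq R(x,y)\cE(f,f).
\end{equation}
On a resistance space, $\mathcal{D}_e$ is the whole domain of the resistance form. For a non-zero Radon measure $m$, the function $g_m$ is the reproducing kernel of $\cE_m(f,f):=\cE(f,f)+\int f^2dm$ on $\mathcal{D}_e\cap L^2(m)$. Hence $g_m(z,z)=\sup_ff(z)^2/\cE_m(f,f)$. From this and \eqref{holder}, $g_m$ is jointly continuous and
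\begin{equation}\label{diag}
g_m(z,z)\leq2r+\frac{2}{m(B(z,r))},\qquad g_{Km}(z,z)\geq\frac{g_m(z,z)}{K},\qquad\forall r>0,\ K\geq1.
\end{equation}

The local times are jointly measurable, and $A^m_s:=\int L_s\,dm$ is the additive functional with Revuz measure $m$. Fix $x,y\in F$. We define a $\sigma$-finite measure $\M$ on local time profiles $\ell$ by
\[\M(\Psi(\ell)):=E_x\int_0^\infty\Psi(L_s(\cdot))\,dL_s(y),\]
and write $\la\ell,m\ra:=\int\ell\,dm$. The Feynman-Kac formula reads
\begin{equation}\label{fk}
g_m(x,y)=\M\left(e^{-\la\ell,m\ra}\right).
\end{equation}
So $g_m$ is strictly positive and decreasing in $m$. If $\sigma_y$ is the hitting time of $y$, and $A^m_{\sigma_y}:=\infty$ when $y$ is not hit, then
\begin{equation}\label{hit}
g_m(x,y)=E_x\left(e^{-A^m_{\sigma_y}}\right)g_m(y,y).
\end{equation}

The reproducing property gives the effect of adding one atom:
\begin{equation}\label{rankone}
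g_{m+v\delta_z}(x,y)=\left(g_m(x,y)-\frac{g_m(x,z)g_m(z,y)}{g_m(z,z)}\right)+\frac{g_m(x,z)g_m(z,y)}{g_m(z,z)(1+vg_m(z,z))}.
\end{equation}
Letting $v\to\infty$ shows that the first bracket equals $\M(e^{-\la\ell,m\ra};\ell(z)=0)$, so it is non-negative. Viewed as a Laplace transform in $v$, \eqref{rankone} also shows that, under $e^{-\la\ell,m\ra}\M$, the variable $\ell(z)$ is exponential with mean $g_m(z,z)$ on the event that it is non-zero. Therefore
\begin{equation}\label{moment}
\M\left(\ell(z)^\theta e^{-\la\ell,m\ra}\right)=\Gamma(1+\theta)g_m(x,z)g_m(z,y)g_m(z,z)^{\theta-1},\qquad\forall\theta>0.
\end{equation}

Next, set $G^m_t(x,y):=\M(\la\ell,m\ra\leq t)$, which has Laplace-Stieltjes transform $g_{\lambda m}(x,y)$. Note that $G_t^{Km}=G^m_{t/K}$ and $G^m_t\leq e^{\lambda t}g_{\lambda m}$. Suppose that $m$ has full support, or has finite support containing $x$ and $y$. Then $G^m_t=\int_0^tp^m_sds$, where $p^m$ is the heat kernel of the time-change of $X$ by $A^m$. For finite support, this time-change is an irreducible reversible Markov chain, possibly with killing.

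By the spectral theorem, $p^m_t(x,y)$ is analytic in $t$, and so $G^m_t>0$ for all $t>0$. Moreover, $p^m_t(x,y)^2\leq p^m_t(x,x)p^m_t(y,y)$, and $p^m_t(z,z)$ is non-increasing in $t$. In particular, $G^m_t(z,z)$ is concave in $t$.

The following property is the reason that a single deep trap has only a limited effect.

\begin{lemma}\label{oneatom}
Let $m$ be a non-zero Radon measure, and let $f(v)$ be either $g_{m+v\delta_z}(x,y)$ or $G_t^{m+v\delta_z}(x,y)$. Then $f(v)$ is non-increasing and $vf(v)$ is non-decreasing in $v>0$.
\end{lemma}

\begin{proof}
The first claim is clear, and for the Green function the second follows from \eqref{rankone}.

For $G_t$, let $U$ be the sum of two independent variables, distributed as $A^m_{\sigma_z}$ under $P_x$ and under $P_y$. Independently, let $(V_l)_{l\geq0}$ be distributed as $A^m$ evaluated at the inverse local time at $z$, under $P_z$. This is a subordinator, possibly sent to $\infty$ at a finite time. Since $\int_0^\infty Ee^{-\lambda V_l}dl=g_{\lambda m}(z,z)$, we have $Ee^{-\lambda V_l}=\exp(-l/g_{\lambda m}(z,z))$.

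Apply \eqref{rankone} with $\lambda m$ and $\lambda v$ in place of $m$ and $v$. By \eqref{hit}, its last term is $\int_0^\infty Ee^{-\lambda(U+V_l+vl)}dl$. Inverting the Laplace transform gives
\[G_t^{m+v\delta_z}(x,y)=\M\left(\la\ell,m\ra\leq t,\ \ell(z)=0\right)+\frac1v\int_0^\infty P\left(U+V_{l/v}+l\leq t\right)dl.\]
The last integral is non-decreasing in $v$.
\end{proof}

We will also need to approximate $\nu$ by finitely many independent atoms. Fix compact sets $K_n\uparrow F$, each contained in the interior of the next. We take $K_1$ to have at least two interior points, including $x$ and $y$. Choose $\delta_n\leq1$ such that $\PP(\delta_n\nu(K_n)>1/n)\leq n^{-2}$. Partition $K_n$, up to a $\mu$-null set, into finitely many Borel sets $F_{n,i}$ of positive measure and diameter at most $\delta_n$, and pick $z_{n,i}\in F_{n,i}$. We can arrange that there are at least two of these points, and that they include $x$ and $y$. Set
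\[\nu_n:=\sum_i\nu(F_{n,i})\delta_{z_{n,i}}.\]

\begin{lemma}\label{approx}
Let $m_0$ be a Radon measure, possibly zero. Then, $\PP$-a.s., $g_{m_0+\lambda\nu_n}\to g_{m_0+\lambda\nu}$ and $G_t^{\nu_n}\to G_t^\nu$ pointwise, for all $\lambda,t>0$. Moreover, $\sup_ng_{\lambda\nu_n}(x,y)$ and $\sup_nG^{\nu_n}_t(x,y)$ have finite moments of all positive orders.
\end{lemma}

\begin{proof}
By \eqref{holder}, the norms of $f\in\mathcal{D}_e$ in $L^2(\nu_n)$ and in $L^2(\nu|_{K_n})$ differ by at most $(\delta_n\nu(K_n)\cE(f,f))^{1/2}$. As $\delta_n\nu(K_n)\to0$ almost surely, the ratio of the forms $\cE_{m_0+\lambda\nu_n}$ and $\cE_{m_0+\lambda\nu|_{K_n}}$ tends to one uniformly. Hence the difference of their reproducing kernels tends to zero. The second kernel decreases to $g_{m_0+\lambda\nu}$ by \eqref{fk}. The convergence of $G^{\nu_n}_t$ then follows from the continuity theorem for Laplace transforms.

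Finally, \eqref{diag} and \eqref{hit} give $g_{\lambda\nu_n}(x,y)\leq2\,\mathrm{diam}(K_1)+4+2/(\lambda\nu(K_1))$, and a positive stable variable has negative moments of all orders.
\end{proof}

\section{Annealed Green function estimates}\label{annsec}

Write $T_\lambda m$ for the right-hand side of \eqref{eme}. This is a Radon measure with a continuous, strictly positive density with respect to $\mu$. By \eqref{diag} and \eqref{fk}, $T_\lambda$ is increasing in $m$, and
\begin{equation}\label{subhom}
T_\lambda(Km)\leq K^{1-\alpha}T_\lambda m,\qquad\forall K\geq1.
\end{equation}
The next result compares the annealed Green function with supersolutions and subsolutions of \eqref{eme}.

\begin{propn}\label{compare}
Let $m\neq0$ and $m_0$ be Radon measures, and let $x,y\in F$.\\
(a) If $m\geq m_0+T_\lambda m$, then $\E g_{m_0+\lambda\nu}(x,y)\geq g_m(x,y)$.\\
(b) If $m\leq T_\lambda m$, then $\E g_{\lambda\nu/a}(x,y)\leq g_m(x,y)$.
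\end{propn}

\begin{proof}
Set $W:=\Gamma(1-\alpha)\lambda^\alpha\int\ell^\alpha d\mu$. This is finite $\M$-a.e., because $\ell$ is $\mu$-integrable and vanishes outside a compact set. The exponential formula for Poisson processes gives
\[\E e^{-u^{1/\alpha}\lambda\la\ell,\nu\ra}=e^{-uW},\qquad\forall u\geq0.\]
Note also that $\kappa=\Gamma(1-\alpha)\Gamma(1+\alpha)$. So \eqref{moment}, with $\theta=\alpha$ and with $\theta=1$, gives for any Radon measures $m'\neq0$ and $m''$
\begin{equation}\label{twomom}
\begin{split}
\M\left(We^{-\la\ell,m'\ra}\right)&=\int g_{m'}(x,z)g_{m'}(z,y)\,(T_\lambda m')(dz),\\
\M\left(\la\ell,m''\ra e^{-\la\ell,m'\ra}\right)&=\int g_{m'}(x,z)g_{m'}(z,y)\,m''(dz).
\end{split}
\end{equation}

For (a), consider the probability measure $Q:=g_m(x,y)^{-1}e^{-\la\ell,m\ra}\M$. We have $Q(\la\ell,m\ra)<\infty$, since $g_{m/2}(x,y)<\infty$. By \eqref{twomom} and the hypothesis, $Q(\la\ell,m_0\ra+W)\leq Q(\la\ell,m\ra)$. Jensen's inequality therefore yields
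\[\E g_{m_0+\lambda\nu}(x,y)=g_m(x,y)\,Q\left(e^{\la\ell,m\ra-\la\ell,m_0\ra-W}\right)\geq g_m(x,y).\]

For (b), we interpolate between the two media. For $s\in(0,1)$ and $u>0$, set $m':=sm+u^{1/\alpha}\lambda\nu$ and
\[\Phi(s,u):=\E g_{m'}(x,y)=\M\left(e^{-s\la\ell,m\ra-uW}\right).\]
This function is smooth, by dominated convergence. According to \eqref{twomom},
\[-\partial_s\Phi=\E\int g_{m'}(x,z)g_{m'}(z,y)\,m(dz),\qquad-\partial_u\Phi=\E\int g_{m'}(x,z)g_{m'}(z,y)\,(T_\lambda m')(dz).\]
For every realisation of $\nu$, monotonicity and \eqref{subhom} give
\[T_\lambda m'\geq T_\lambda(sm)\geq s^{1-\alpha}T_\lambda m\geq s^{1-\alpha}m.\]
Hence $-\partial_u\Phi\geq-s^{1-\alpha}\partial_s\Phi$. It follows that $\Phi(s,(1-s^\alpha)/\alpha)$ is non-decreasing in $s$. As $s\to1$, it converges to $g_m(x,y)$. As $s\to0$, by Fatou's lemma, its limit is at least $\M(e^{-W/\alpha})=\E g_{\lambda\nu/a}(x,y)$.
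\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: existence and \eqref{annealed}]
Let $K_n$ be as in Section \ref{framesec}, and set $S_nm:=\mathbf{1}_{K_n}T_\lambda m$. Consider the measures $e^\phi\mu|_{K_n}$ with $\phi\in C(K_n)$. By monotonicity and \eqref{subhom}, $S_n$ acts on $\phi$ as a contraction for the supremum norm, with constant $1-\alpha$. Let $m^n$ be its fixed point. If $F$ is compact, then taking $K_n=F$ proves existence and uniqueness.

In general, if $m\neq0$ is Radon and $m\geq S_nm$, then $m\geq S_n^km\to m^n$ as $k\to\infty$. Thus $m^n\leq m^{n+1}$, and every non-zero Radon solution of \eqref{eme} dominates every $m^n$. Since $m^n\leq T_\lambda m^n$, Proposition \ref{compare}(b) gives $g_{m^n}(z,z)\geq\E g_{\lambda\nu/a}(z,z)$. The right-hand side is strictly positive and, by Fatou's lemma, lower semicontinuous. So the densities of the $m^n$ are bounded on compact sets, uniformly in $n$, and $m^n$ increases to a Radon measure $m_\lambda$. By \eqref{fk}, $g_{m^n}$ decreases to $g_{m_\lambda}$. Hence $m_\lambda$ solves \eqref{eme}, and it is the smallest solution.

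Both parts of Proposition \ref{compare} apply to $m_\lambda$, which gives \eqref{annealed}.
\end{proof}

\section{Comparison of moments}\label{momsec}

In this section we show that a higher moment is bounded by a lower one, once the traps have been made shallower by a constant factor.

\begin{propn}\label{hyper}
Let $\Psi(m)$ be either $G_t^m(x,y)$, or $g_{m_0+m}(x,y)$ for a fixed Radon measure $m_0$, possibly zero. For every $k>0$, the function
\[q\mapsto\left\|\Psi\left(k(q+\alpha)^{1/\alpha}\nu\right)\right\|_q\]
is finite, strictly positive and non-increasing on $(-\alpha,\infty)$.
\end{propn}

We begin with a single trap. Let $(S_u)_{u\geq0}$ be the subordinator with no drift and L\'evy measure $\Pi(dv):=\alpha v^{-1-\alpha}dv$. Wu's inequality \cite[Theorem 1.1]{Wu}, applied to its jumps, states the following. If $\phi$ is bounded above and away from zero, $Y:=\phi(S_u)$ and $Y_v:=\phi(S_u+v)$, then
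\begin{equation}\label{wu}
\mathrm{Ent}(Y):=\E(Y\log Y)-\E Y\log\E Y\leq u\,\E\int\left(Y_v\log\frac{Y_v}{Y}-Y_v+Y\right)\Pi(dv).
\end{equation}

\begin{lemma}\label{oned}
Suppose that $f:(0,\infty)\to(0,\infty)$ is non-increasing and that $vf(v)$ is non-decreasing. For every $k>0$, the function $q\mapsto\|f(S_{k(q+\alpha)})\|_q$ is non-increasing on $(-\alpha,\infty)$.
\end{lemma}

\begin{proof}
The ratio $f(v)/f(1)$ lies between $1\wedge v^{-1}$ and $1\vee v^{-1}$, and $S_u$ has finite moments of every order below $\alpha$. By dominated convergence, we may therefore replace $f(v)$ by $f((v\vee\varepsilon)\wedge\varepsilon^{-1})$. This function satisfies the same hypotheses, and its logarithm is bounded and Lipschitz. Then $\Lambda(q,u):=\log\|f(S_u)\|_q$ is continuous, and is continuously differentiable for $q\neq0$.

Put $Y:=f(S_u)^q$, and
\[\Delta(v):=\log\frac{f(S_u)}{f(S_u+v)},\qquad n(w):=\Pi(\{v:\Delta(v)>w\}),\]
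so that $Y_v=Ye^{-q\Delta(v)}$. We have the identities
\[\frac{1-e^{-q\Delta}}{q}=\int_0^\Delta e^{-qw}dw,\qquad\frac{1-(1+q\Delta)e^{-q\Delta}}{q^2}=\int_0^\Delta we^{-qw}dw.\]
Using the first with the generator of $S$, and the second with \eqref{wu}, we obtain
\begin{align*}
-\partial_u\Lambda&=\frac{1}{\E Y}\E\left(Y\int_0^\infty e^{-qw}n(w)dw\right),\\
\partial_q\Lambda=\frac{\mathrm{Ent}(Y)}{q^2\E Y}&\leq\frac{u}{\E Y}\E\left(Y\int_0^\infty we^{-qw}n(w)dw\right).
\end{align*}

For $K\geq1$, we have $f(S_u+Kv)\geq f(K(S_u+v))\geq f(S_u+v)/K$. That is, $\Delta(Kv)\leq\Delta(v)+\log K$. Consequently $\{\Delta>w+\log K\}\subseteq K\cdot\{\Delta>w\}$, and the scaling of $\Pi$ shows that $e^{\alpha w}n(w)$ is non-increasing. This function is therefore negatively correlated with $w$ under the exponential distribution of rate $q+\alpha$, which means that
\[\int_0^\infty we^{-qw}n(w)dw\leq\frac{1}{q+\alpha}\int_0^\infty e^{-qw}n(w)dw.\]
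Thus $\partial_q\Lambda+\frac{u}{q+\alpha}\partial_u\Lambda\leq0$. The left-hand side is the derivative of $\Lambda$ along the line $u=k(q+\alpha)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hyper}]
We first prove the result with $\nu_n$ in place of $\nu$. Fix non-zero $q<q'$ in $(-\alpha,\infty)$, and set $K:=k(q+\alpha)^{1/\alpha}$ and $K':=k(q'+\alpha)^{1/\alpha}$. We regard $\Psi$ as a function of the independent stable masses $\nu(F_{n,i})$. By Lemma \ref{oneatom}, it satisfies the hypotheses of Lemma \ref{oned} in each variable. In particular, all the norms below are finite and positive.

We now induct on the number of variables. Write $s$ for the last mass and $\mathbf{s}$ for the others. Then
\begin{align*}
\left\|\|\Psi(K'\mathbf{s},K's)\|_{L^{q'}(\mathbf{s})}\right\|_{L^{q'}(s)}
&\leq\left\|\|\Psi(K\mathbf{s},K's)\|_{L^{q}(\mathbf{s})}\right\|_{L^{q'}(s)}\\
&\leq\left\|\|\Psi(K\mathbf{s},K's)\|_{L^{q'}(s)}\right\|_{L^{q}(\mathbf{s})}
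\leq\left\|\|\Psi(K\mathbf{s},Ks)\|_{L^{q}(s)}\right\|_{L^{q}(\mathbf{s})}.
\end{align*}
The first step is the inductive hypothesis. The last is Lemma \ref{oned}, together with the fact that $S_{cu}$ has the law of $c^{1/\alpha}S_u$. The middle step is Minkowski's integral inequality for $\Psi^q$ with exponent $q'/q$. If $q<0$, then this exponent is below one, so Minkowski's inequality is reversed, and taking the power $1/q$ reverses it back. The exponent zero is covered by continuity.

It remains to let $n\to\infty$. By Lemma \ref{approx}, for every $K>0$ we have $\Psi(K\nu_n)\to\Psi(K\nu)$ almost surely, with convergence of all positive moments. If $-\alpha<q<0$, then what we have just proved bounds $\|\Psi(K\nu_n)\|_q$ below by $\|\Psi(K''\nu_n)\|_1$, for a constant $K''$. The latter has a strictly positive limit. So the moments of each order $q\in(-\alpha,0)$ are bounded in $n$. It follows that these powers of $\Psi(K\nu_n)$, and its logarithm, are uniformly integrable, and all the norms converge.
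\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: the bound \eqref{allq}]
By Proposition \ref{hyper} and Jensen's inequality, $\|g_{\lambda\nu}\|_q$ lies between $\E g_{\lambda\nu}$ and $\E g_{b\lambda\nu}$. Now apply \eqref{annealed}.
\end{proof}

The same reasoning applies in the time domain. With $K_q:=(1+q/\alpha)^{1/\alpha}$,
\begin{equation}\label{timehyper}
\|G^\nu_t\|_q\ \mbox{ lies between }\ \|G^\nu_t\|_0\ \mbox{ and }\ \|G^\nu_{K_qt}\|_0,\qquad\forall q>-\alpha.
\end{equation}

\section{Heat kernel estimates}\label{hksec}

To use \eqref{timehyper}, we must know how fast $G^\nu_t$ can vary in time. We start with a deterministic inequality.

\begin{lemma}\label{ly}
The heat kernel of an irreducible reversible Markov chain on a finite set, possibly with killing, satisfies
\[t\,\partial_t\log p_t(x,y)\leq\log\frac{p_{t/2}(x,x)p_{t/2}(y,y)}{p_t(x,y)^2}.\]
\end{lemma}

\begin{proof}
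Let $m_i$ be the reversible measure, $c_{ij}$ the conductances and $\mathcal{L}$ the generator. Write $p:=p_t(x,y)$ and $\dot p:=\partial_tp_t(x,y)$. For $0<s<t$, set $f:=p_s(x,\cdot)$ and $k:=p_{t-s}(\cdot,y)$. Then $\sum mfk=p$ and $\sum mk\mathcal{L}f=\sum mf\mathcal{L}k=\dot p$. Put
\[I(s):=\sum_im_if_ik_i\log\frac{f_i}{k_i},\qquad J:=\sum_{\{i,j\}}c_{ij}(f_ik_j-f_jk_i)\log\frac{f_ik_j}{f_jk_i}.\]
Since $\partial_sf=\mathcal{L}f$ and $\partial_sk=-\mathcal{L}k$,
\[I'(s)=\sum m(k\mathcal{L}f-f\mathcal{L}k)\log(f/k)+2\dot p=-J+2\dot p.\]
On the other hand, the killing term contributes non-positively to $\dot p$, and so
\[\dot p\leq-\sum_{\{i,j\}}c_{ij}(f_i-f_j)(k_i-k_j)\leq\sum_{\{i,j\}}c_{ij}\left(\sqrt{f_ik_j}-\sqrt{f_jk_i}\right)^2\leq\frac J4.\]
Here we used $f_ik_i+f_jk_j\geq2\sqrt{f_ik_if_jk_j}$ and $4(\sqrt u-\sqrt v)^2\leq(u-v)\log(u/v)$. Hence $I'\leq-2\dot p$, and $t\dot p\leq I(t/4)-I(3t/4)$.

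Finally, Jensen's inequality for the probability measure $mfk/p$ gives
\[I(t/4)\leq p\log\frac{p_{t/2}(x,x)}{p},\qquad-I(3t/4)\leq p\log\frac{p_{t/2}(y,y)}{p}.\qedhere\]
\end{proof}

From now on we drop the superscript $\nu$, and define
\[\Theta_t:=\sqrt{G_t(x,x)G_t(y,y)},\qquad\eta_t:=1+\log\frac{\Theta_t}{G_t(x,y)}\geq1.\]
By concavity, $\Theta_t\leq\Theta_{Kt}\leq K\Theta_t$ for $K\geq1$. Let $\tau_y:=A^\nu_{\sigma_y}$. Inverting the Laplace transform in \eqref{hit} gives
\begin{equation}\label{conv}
G_t(x,y)=E_x\left(G_{t-\tau_y}(y,y);\ \tau_y\leq t\right).
\end{equation}

\begin{lemma}\label{pG}
$\PP$-a.s., for all $t>0$,
\[\frac{p_t(y,y)}{G_t(y,y)}\leq\frac{p_t(x,y)}{G_t(x,y)}\leq\frac{17\eta_t}{t}.\]
\end{lemma}

\begin{proof}
By \eqref{conv} and the concavity of $G_t(y,y)$, we have $p_t(x,y)\geq P_x(\tau_y\leq t)p_t(y,y)$ and $G_t(x,y)\leq P_x(\tau_y\leq t)G_t(y,y)$. This proves the first inequality.

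For the second, consider first the finite chain with speed measure $\nu_n$. Set $M:=4\Theta_t/t$. Since $p_{t/4}(z,z)\leq4G_t(z,z)/t$, for $s\in[t/2,t]$ we have
\[p_s(x,y)\leq\sqrt{p_{s/2}(x,x)p_{s/2}(y,y)}\leq M.\]
By Lemma \ref{ly}, the non-negative function $w(s):=\log(M/p_s(x,y))$ satisfies $-sw'(s)\leq2w(s)$ on this interval. So $s^2w(s)$ is non-decreasing there.

Take $\delta:=1/(6(1+w(t)))$. For $s\in[(1-\delta)t,t]$, we obtain $w(s)\leq(1+6\delta)w(t)\leq w(t)+1$. Therefore $G_t\geq\delta tp_t/e$, that is,
\[tp_t\leq6e(1+w(t))G_t.\]
If $tp_t\geq4G_t$, then $1+w(t)\leq\eta_t$. So in every case $tp_t\leq17\eta_tG_t$.

Integrating gives $G_{t'}-G_t\leq17\int_t^{t'}\eta_sG_s\,ds/s$ for $t<t'$. Since $\eta_sG_s\leq\Theta_{t'}$, this inequality passes to the limit $n\to\infty$ by Lemma \ref{approx} and bounded convergence. Differentiating it completes the proof.
\end{proof}

Lemma \ref{pG} implies that $t^{17}\eta_t$ is non-decreasing. Also, $\eta_{Kt}\leq\eta_t+\log K$ for $K\geq1$. Writing $\bar\eta_t:=\E\eta_t$, which is finite by Proposition \ref{hyper}, we deduce that for $K\geq1$
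\begin{equation}\label{regular}
K^{-17}\bar\eta_t\leq\bar\eta_{Kt}\leq\bar\eta_t+\log K,\qquad0\leq H_t-H_{Kt}\leq17(\bar\eta_t+\log K)\log K.
\end{equation}

\begin{proof}[Proof of Theorem \ref{hk}]
We begin on the diagonal. We have $g_{\nu/t}(z,z)=\int_0^\infty e^{-u}G_{ut}(z,z)du$, and concavity makes this comparable to $G_t(z,z)$. By \eqref{diag}, multiplying $t$ by a constant changes these quantities by a bounded factor. Hence \eqref{allq} gives, for fixed $K>0$ and $q>-\alpha$,
\begin{equation}\label{ondiag}
\|G_{Kt}(z,z)\|_q\asymp\|g_{\nu/(Kt)}(z,z)\|_q\asymp\bar g_{1/t}(z,z).
\end{equation}
In particular $\|\Theta_{Kt}\|_0\asymp\gamma_t$. By Cauchy-Schwarz, also $\|\Theta_t\|_q\leq C\gamma_t$ for $q>0$.

By definition, $\|G_t\|_0=\|\Theta_t\|_0e^{1-\bar\eta_t}$. Combining this with \eqref{timehyper} and \eqref{regular}, we find
\begin{equation}\label{etaform}
\gamma_te^{-C\bar\eta_t}\leq\|G_{Kt}\|_q\leq C\gamma_te^{-c\bar\eta_t},
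\end{equation}
with constants depending only on $\alpha$, $q$ and $K$. Part (a) will therefore follow once we show that
\begin{equation}\label{etaN}
\bar\eta_t\asymp N_t.
\end{equation}

By \eqref{annealed}, for every $\lambda>0$,
\[\E G_{at}\leq e^{\lambda t}\E g_{\lambda\nu/a}\leq e^{\lambda t}\bar g_\lambda.\]
Together with the lower bound in \eqref{etaform}, this gives $N_t\leq C\bar\eta_t$.

For the converse, note that $\E G_s\leq\E\Theta_s\leq C\gamma_ts/t$ for $s\geq t$. So there is a constant $C_1\geq1$ such that, for all $\lambda\geq1/t$,
\[\gamma_te^{-N_t-\lambda t}\leq\bar g_\lambda\leq\E g_{\lambda\nu}=\int_0^\infty\lambda e^{-\lambda s}\E G_s\,ds\leq\E G_{2t}+C_1\gamma_te^{-2\lambda t}.\]
Choosing $\lambda t=N_t+\log(2C_1)$ yields $\E G_{2t}\geq c\gamma_te^{-2N_t}$. The upper bound in \eqref{etaform} then gives $\bar\eta_t\leq CN_t$, which proves \eqref{etaN}.

For (b), we use that $u(1+\log(1/u))\leq2\sqrt u$ on $(0,1]$. Lemma \ref{pG} thus gives $tp_t\leq34\sqrt{\Theta_tG_t}$, and the result follows from Cauchy-Schwarz and part (a).

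For (c), apply Markov's inequality to \eqref{ondiag} and to part (a), with exponents $\pm\alpha/2$. This gives a constant $A=A(\alpha)$ such that each of the events
\[G_t(y,y)\leq A\bar g_{1/t}(y,y),\qquad G_{Kt}(y,y)\geq A^{-1}\bar g_{1/(Kt)}(y,y),\qquad G_t(x,y)\geq\gamma_te^{-AN_t}\]
has probability at least $5/6$. Take $C_0:=2A^2$. When all three events occur,
\[Kt\,p_t(y,y)\geq G_{Kt}(y,y)-G_t(y,y)\geq G_t(y,y).\]
By Lemma \ref{pG}, we then have $p_t(x,y)\geq(Kt)^{-1}\gamma_te^{-AN_t}$. This holds with probability at least $1/2$, which suffices since $q>0$ and $N_t\geq1$.
\end{proof}

\section{Quenched off-diagonal asymptotics}\label{selfsec}

\begin{proof}[Proof of Theorem \ref{self}(a)]
Let $|q|\leq\alpha/2$. For either sign of $q$, \eqref{timehyper} gives $\log\E G_t^q\leq-qH_{K_qt}$. Since $|\log K_q|\leq C|q|$, it follows from \eqref{regular} and \eqref{etaN} that
\[\log\E e^{q(\log G_t+H_t)}\leq q(H_t-H_{K_qt})\leq Cq^2N_t.\]
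The claim follows from Markov's inequality on optimising over $q$.
\end{proof}

For part (b), we need to know that the off-diagonal cost dominates the on-diagonal terms. This comes from the following exit estimate.

\begin{lemma}\label{exit}
Let $F$ be a resistance space and $m$ a non-zero Radon measure. Suppose that $B:=B(z,r)\neq F$, and let $T$ be the exit time of $X$ from $B$. Then
\[E_z\left(e^{-A^m_T}\right)\leq\frac{g_m(z,z)}{R(z,B^c)}.\]
\end{lemma}

\begin{proof}
Let $\zeta$ be the time at which $A^m$ exceeds an independent standard exponential variable. Then $E_zL_\zeta(z)=g_m(z,z)$. Moreover, $E_wL_T(z)\leq E_zL_T(z)=R(z,B^c)$ for every $w$. The strong Markov property at $\zeta$ gives
\[R(z,B^c)\leq g_m(z,z)+P_z(\zeta<T)R(z,B^c).\]
Since $P_z(\zeta\geq T)=E_ze^{-A^m_T}$, this is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{self}(b)]
We first show that
\begin{equation}\label{superlog}
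N_t/\log(1/t)\to\infty\qquad\mbox{as }t\to0.
\end{equation}
Here constants may depend on the space and on $x,y$. Choose $\rho<R(x,y)$ so that the volume bound holds for all $z$ in the closed ball $V$ of radius $\rho$ about $x$. By \eqref{annealed} and \eqref{diag},
\[\bar g_\lambda(z,z)\leq2r+C\lambda^{-1}\mu(B(z,r))^{-1/\alpha}.\]
Taking $r=\lambda^{-\theta}$ with $\theta:=\alpha/(\alpha+D)$, we get $\bar g_\lambda(z,z)\leq C\lambda^{-\theta}$ for $z\in V$ and large $\lambda$.

Fix an integer $k$, and set $\varepsilon:=\rho/k$. The resistance $R(z,B(z,\varepsilon)^c)$ is bounded away from zero for $z\in V$. Indeed, we can cover $V$ by finitely many balls of radius $\varepsilon/4$, and regularity provides for each of them a function of finite energy that equals one on it and vanishes outside the ball of twice the radius. Before reaching $y$, the continuous path $X$ must exit $k$ successive balls of radius $\varepsilon$, each centred at the previous exit point, and these centres lie in $V$. By \eqref{hit}, Lemma \ref{exit} and the strong Markov property,
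\[\bar g_{1/t}(x,y)\leq C_kt^{k\theta}\bar g_{1/t}(y,y)\]
for small $t$. By \eqref{ondiag} and concavity, $\bar g_{1/t}(x,x)$ and $\bar g_{1/t}(y,y)$ lie between $ct$ and $C$ for $t\leq1$. Since $k$ is arbitrary, \eqref{superlog} follows.

The same bounds show that $H_t=\bar\eta_t+O(\log(1/t))$. So $H_t/\bar\eta_t\to1$, and $H_t\asymp N_t$ for small $t$ by \eqref{etaN}.

Now fix $\varepsilon\in(0,1)$ and let $t_j:=(1+\varepsilon)^{-j}$. By part (a), \eqref{superlog} and the Borel-Cantelli lemma, almost surely $|\log G_{t_j}+H_{t_j}|\leq\varepsilon N_{t_j}$ for all large $j$. The function $G_t$ is monotone. By \eqref{regular} and \eqref{etaN}, on $[t_{j+1},t_j]$ we have $N_t\asymp N_{t_j}$, and $H_t$ varies by at most $C\varepsilon N_{t_j}$. Letting $\varepsilon\to0$ along a sequence, we conclude that $-\log G_t/H_t\to1$ almost surely.

For $t\leq1$, Lemma \ref{pG} gives
\[\frac{p_1(y,y)}{G_1(y,y)}G_t\leq p_t\leq\frac{17}{t}\left(1+\log\Theta_1-\log G_t\right)G_t.\]
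By \eqref{superlog}, it follows that $\log p_t-\log G_t=o(H_t)$ almost surely, which proves the limit.

In particular, $\E p_t\geq\frac12e^{-2H_t}$ for small $t$. The matching upper bound on $\E p_t$ follows from Theorem \ref{hk}(b) and \eqref{superlog}.
\end{proof}

\section{Examples}\label{exsec}

\begin{proof}[Proof of Corollary \ref{examples}(a)]
The function $r_\lambda$ is strictly positive, finite and $1$-Lipschitz. Let $m:=\lambda^\alpha r_\lambda^{\alpha-1}\mu$, fix $z$, and write $r:=r_\lambda(z)$.

On $B(z,2r)$ we have $r_\lambda\leq3r$, and this ball has $\mu$-measure at least $(2\lambda r)^{-\alpha}$. Thus $m(B(z,2r))\geq1/(3r)$, and \eqref{diag} gives $g_m(z,z)\leq10r$.

On $B(z,r/2)$ we have $r_\lambda\geq r/2$, and this ball has $\mu$-measure at most $(\lambda r/2)^{-\alpha}$. Thus $m(B(z,r/2))\leq2/r$. In the variational formula for $g_m(z,z)$, take the equilibrium potential of $z$ in this ball, or the constant function if the ball is all of $F$. This gives $1/g_m(z,z)\leq2/(c_Rr)+2/r$.

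We have shown that $g_m(z,z)\asymp r_\lambda(z)$, so that $T_{\lambda/K}m\leq m\leq T_{K\lambda}m$ for some $K=K(\alpha,c_R)$. By Proposition \ref{compare},
\[\E g_{K\lambda\nu/a}\leq g_m\leq\E g_{\lambda\nu/K}.\]
On the diagonal, both outer terms are comparable to $\bar g_\lambda(z,z)$, by \eqref{ondiag}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}(b)]
Uniform volume growth with doubling implies the hypothesis of part (a), by \cite[Lemma 4.1]{Kum}. Hence $\bar g_\lambda(z,z)\asymp\lambda^{-1/(\beta d_w)}$ for $\lambda>D_F^{-d_w}$, and the lower bound here holds for all $\lambda>0$. This gives the estimate for $\gamma_t$ and the condition of Theorem \ref{hk}(c).

For $\lambda>D_F^{-d_w}$, set $u(x,y):=\bar g_\lambda(x,y)/\bar g_\lambda(y,y)$. By \eqref{holder}, $u(z,w)\geq1/2$ whenever $R(z,w)\leq\bar g_\lambda(w,w)/4$. This is the case if $d(z,w)\leq c\lambda^{-1/d_w}$. As the bracket in \eqref{rankone} is non-negative, we also have $u(x,y)\geq u(x,z)u(z,y)$. Chaining along a geodesic therefore gives
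\[-\log u(x,y)\leq C\left(1+d(x,y)\lambda^{1/d_w}\right).\]

In the other direction, apply Lemma \ref{exit} to resistance balls of radius $K\lambda^{-1/(\beta d_w)}$. For a large constant $K$, its right-hand side is at most $1/e$. A continuous path from $x$ to $y$ makes at least $cd(x,y)\lambda^{1/d_w}-1$ successive exits from such balls. So, by \eqref{hit},
\[-\log u(x,y)\geq cd(x,y)\lambda^{1/d_w}-1.\]
Finally, $\log(\gamma_t/\bar g_\lambda(y,y))=(\beta d_w)^{-1}\log(\lambda t)+O(1)$, and $d_w>1$ since $d_f\geq1$. Optimising over $\lambda\geq1/t$ gives the estimate for $N_t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}(c)]
For real $n>0$, let $f(n):=-\E\log P_0(\tau_n\leq n)$. This is finite by \eqref{conv} and Proposition \ref{hyper}. It is subadditive by the strong Markov property and translation invariance. Brownian and stable scaling give
\[-\E\log P_x(\tau_y\leq t)=f\left(|x-y|^{1+\alpha}t^{-\alpha}\right).\]
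In particular $f$ is monotone, and so $f(n)/n$ converges to a finite limit $c_\alpha$.

By \eqref{conv}, for every $\varepsilon>0$,
\[\frac{G_t(x,y)}{G_t(y,y)}\leq P_x(\tau_y\leq t)\leq\frac{G_{(1+\varepsilon)t}(x,y)}{G_{\varepsilon t}(y,y)}.\]
The expected logarithms of the denominators are $O(\log(1/t))$. Hence $t^\alpha H_t\to c_\alpha|x-y|^{1+\alpha}$. By part (b) and Theorem \ref{self}(b), we have $c_\alpha>0$, and the almost sure limit follows from the same theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{btm}]
The masses $\nu(\{z\})$ are i.i.d.\ positive stable variables, whose tails are comparable to $u^{-\alpha}$ for $u\geq1$. Coupling by quantiles, we can therefore arrange that $c\nu\leq\xi\leq C(\mu+\nu)$. The upper bound now follows from \eqref{allq}.

For the lower bound, Proposition \ref{hyper} with $m_0=C\lambda\mu$ gives
\[\|g_{\lambda\xi}\|_q\geq\E g_{\lambda'(\mu+\nu)},\qquad\lambda':=C(1\vee b)\lambda.\]
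Since $g_m(z,z)\leq1/m(\{z\})$ and $\kappa\geq1$, equation \eqref{eme} implies $m_{\lambda'}\geq\lambda'\mu$. Choose $K\geq1+K^{1-\alpha}$, and set $m:=Km_{\lambda'}$. By \eqref{subhom} and monotonicity,
\[\lambda'\mu+T_{\lambda'}m\leq m\leq T_{K^{1/\alpha}\lambda'}m.\]
The two parts of Proposition \ref{compare}, followed by \eqref{annealed}, now yield
\[\E g_{\lambda'(\mu+\nu)}\geq g_m\geq\E g_{K^{1/\alpha}\lambda'\nu/a}\geq\bar g_{K^{1/\alpha}\lambda'/a}.\qedhere\]
\end{proof}

\end{document}
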